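\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\N}{\mathfrak N}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathring{\mathcal G}}
\newcommand{\ls}{\lesssim}

\begin{document}
\title[Function spaces in the Dunkl setting]{A direct comparison of Besov and
Triebel--Lizorkin spaces in the Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the Dunkl Laplacian on $\RN$, with reflection group $G$ and measure $dw$.
Bui proved that the Besov and Triebel--Lizorkin spaces associated with $L$ are those
of the space of homogeneous type $(\RN,|\cdot|,dw)$. We give a short proof. We split
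the Littlewood--Paley kernel of $L$ into $|G|$ ordinary test functions of mean zero,
and then compare both quasi-norms with one maximal function. No atoms, dyadic cubes
or discrete reproducing formulae are needed. The same maximal function gives a direct
proof of Bui's H\"ormander multiplier theorem on these spaces.
\end{abstract}

\maketitle

\section{Introduction}

Dunkl analysis is a deformation of Fourier analysis by a finite reflection group.
It originates in \cite{D}, and the basic facts recalled here can be found in \cite{R3}.

Let $R\subset\RN$ be a root system with $|\nu|^2=2$ for $\nu\in R$. Let $G$ be the
group generated by its reflections $\sigma_\nu$, and let $k\ge0$ be a $G$-invariant
function on $R$. Put
\[
dw(x)=\prod_{\nu\in R}|\langle x,\nu\rangle|^{k(\nu)}dx,\qquad
\N=N+\sum_{\nu\in R}k(\nu),\qquad d(x,y)=\min_{\sigma\in G}|x-\sigma y|.
\]
With $E$ the Dunkl kernel, the Dunkl transform
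$\F f(\xi)=c_k^{-1}\int E(-i\xi,x)f(x)\,dw(x)$ is unitary on $L^2(dw)$ and is an
automorphism of the Schwartz space. A bounded function $m$ defines the multiplier
$T_mf=\F^{-1}(m\F f)$. The translation $\tau_x$ is the multiplier with symbol
$E(i\xi,x)$. If $m$ is also integrable, then $T_m$ has the kernel
\begin{equation}\label{kernel}
c_k^{-1}\tau_{-y}\F^{-1}m(x)=c_k^{-2}\int m(\xi)E(i\xi,x)E(-i\xi,y)\,dw(\xi).
\end{equation}
The Dunkl Laplacian $L$ has symbol $|\xi|^2$ and is given by
\[
-Lf(x)=\Delta f(x)+\sum_{\nu\in R}k(\nu)\Big(\frac{\partial_\nu f(x)}{\langle\nu,x\rangle}
-\frac{f(x)-f(\sigma_\nu x)}{\langle\nu,x\rangle^2}\Big).
\]

We have two aims. The first concerns two scales of function spaces, both recalled in
Section 3.1. The spaces $\dot B^s_{p,q}(dw)$ and $\dot F^s_{p,q}(dw)$ of Han, M\"uller
and Yang \cite{HMY} depend only on the Euclidean distance and on $dw$. The spaces
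$\dot B^{s,L}_{p,q}(dw)$ and $\dot F^{s,L}_{p,q}(dw)$ are defined by the functional
calculus of $L$, whose kernels decay rapidly only in the orbit distance $d$.
Dziuba\'nski and Hejna \cite{DH2} identified the two corresponding Hardy spaces $H^1$.
Bui \cite[Theorem 1.1]{B1} then identified the two scales.

\begin{thm}\label{main}
Let $-1<s<1$ and $p_s=\N/(\N+1+s)$.
\begin{enumerate}[\rm(a)]
\item If $p_s<p<\infty$ and $0<q<\infty$, then
$\dot B^s_{p,q}(dw)=\dot B^{s,L}_{p,q}(dw)$, with equivalent quasi-norms.
\item If $p_s<p,q<\infty$, then
$\dot F^s_{p,q}(dw)=\dot F^{s,L}_{p,q}(dw)$, with equivalent quasi-norms.
\end{enumerate}
\end{thm}

In \cite{B1} the lower bound is $\max\{p_s,\N/(\N+1)\}$, so the range above contains
the original one. The proof in \cite{B1} decomposes each scale into atoms. It uses
heat kernel bounds in complex time with an extra Euclidean decay, finite propagation
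speed, the discrete Calder\'on formula and Plancherel--P\'olya inequality of
\cite{HMY}, and the operator theory of \cite{BBD}. More recent papers obtain atoms
supported in a single Euclidean ball or cube: see \cite{DH3} for $H^p$, $0<p\le1$,
and \cite{B2} for all Besov and Triebel--Lizorkin spaces of $L$. They reach indices
outside Theorem \ref{main}, but they also pass through operator atoms and the refined
kernel bounds.

Our proof uses none of these tools, and has two steps.
\begin{enumerate}[(1)]
\item The kernel $\psi(t\sqrt L)(x,\cdot)$ is a sum of $|G|$ ordinary test functions
of mean zero, centred at the points $\sigma x$ (Lemma \ref{split}). The only Euclidean
information needed is a moment bound, which comes from the identity
$L|x-\cdot|^2=-2\N$.
\item Let $f^*(x,r)$ be the supremum of $|\langle f,u\rangle|$ over normalized test
functions of width $r$ centred on the orbit of $x$. By (1), $f^*$ dominates both
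Littlewood--Paley decompositions of $f$. Conversely, each decomposition controls
$f^*$ pointwise (Proposition \ref{control}).
\end{enumerate}
Beyond the basic properties of $\F$, we quote only two formulae of R\"osler and the
Fefferman--Stein inequality.

Several ideas are borrowed. Moving mass between the reflected pieces of a function
is done for atoms in \cite{DH2,DH3}; see also \cite{B2}. Kernel bounds were derived
from R\"osler's formula in \cite{ADH}. The function $f^*$ is an orbit version of the
grand Littlewood--Paley function of Koskela, Yang and Zhou \cite{KYZ}. The second case
of Proposition \ref{repro} is a short form of Coifman's decomposition of the identity
\cite{DJS,HS,HMY}, and Lemma \ref{three} contains estimates of a kind familiar from
that theory. The passage to exponents below $1$ is the device of Str\"omberg and
Torchinsky \cite{ST}.

Our second aim is the multiplier theorem \cite[Theorem 1.3]{B1}, which extended
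\cite{DH1}. Throughout, $p_*=p$ for Besov spaces and $p_*=p\wedge q$ for
Triebel--Lizorkin spaces. Let $\chi$ be smooth and radial, supported in
$\{1/4\le|\xi|\le4\}$ and equal to $1$ on $\{1/2\le|\xi|\le2\}$. Write
$\|g\|_{W^\kappa_\alpha}=\|(I-\Delta)^{\alpha/2}g\|_{L^\kappa(dx)}$.

\begin{thm}\label{mult}
Let $s,p,q$ be as in Theorem \ref{main} and let
$\alpha>\N\big(\frac1{1\wedge p_*}-\frac12\big)$. Then $T_m$ is bounded on the
corresponding space, with norm at most
$C\sup_{t>0}\|\chi\,m(t\cdot)\|_{W^\infty_\alpha}$. If
\begin{equation}\label{L1}
\sup_y\|\tau_yf\|_{L^1(dw)}\le C\|f\|_{L^1(dw)}\quad\text{for all }f,
\end{equation}
then $W^\infty_\alpha$ may be replaced by $W^2_\alpha$.
\end{thm}

In \cite{B1} this is obtained from Hardy space estimates by duality and interpolation
of Triebel--Lizorkin spaces. We bound the dyadic pieces of $T_m$ by positive operators
acting on $f^*$, and apply the vector-valued Calder\'on--Zygmund theorem once. For
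$L^p$ and $H^p$, the $W^2_\alpha$ statement has recently been proved without
\eqref{L1} in \cite{CLWW,DH4}; see Remark \ref{last}.

Section 2 treats kernels and test functions. Theorem \ref{main} is proved in Section 3
and Theorem \ref{mult} in Section 4. We write $A\ls B$ for $A\le CB$, and $A\simeq B$
if also $B\ls A$. The constants do not depend on points, scales or the functions being
estimated. Minimum and maximum are denoted by $\wedge$ and $\vee$.

\section{Preliminaries}

\subsection{Volumes and maximal functions}
Put
\[
V(x,r)=r^N\prod_{\nu\in R}(|\langle x,\nu\rangle|+r)^{k(\nu)}\simeq w(B(x,r)).
\]
This function is $G$-invariant in $x$ and increasing in $r$. Moreover,
$V(x,\lambda r)\le\lambda^\N V(x,r)$ for $\lambda\ge1$, and
$V(x,r)\ls(1+d(x,y)/r)^\N V(y,r)$. Let $\M$ be the Hardy--Littlewood maximal operator
of $(\RN,|\cdot|,dw)$. Summation over dyadic annuli gives, for $a,\ell>0$ and $g\ge0$,
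\begin{equation}\label{annuli}
\int\frac{g(y)\,dw(y)}{(\ell+|x-y|)^aV(x,\ell+|x-y|)}\ls\frac{\M g(x)}{\ell^{a}},
\qquad
\int_{|x-y|<\ell}\frac{|x-y|^a\,dw(y)}{V(x,|x-y|)}\ls\ell^a.
\end{equation}
In particular, $\int(1+d(x,y)/t)^{-M}dw(y)\ls V(x,t)$ for $M>\N$. The Fefferman--Stein
inequality says that $\M$ is bounded on $L^P(dw;\ell^Q)$ for $1<P,Q<\infty$; see
\cite{GLY}.

\subsection{Kernel estimates}
We quote two results of R\"osler. First \cite{R2}, for each $x$ there is a probability
measure $\mu_x$ on the convex hull of $Gx$ such that every radial Schwartz function
$g=\tilde g(|\cdot|)$ satisfies
\begin{equation}\label{rosler}
\tau_{-y}g(x)=\int\tilde g(\Lambda)\,d\mu_x(\eta),\qquad
\Lambda=(|y-\eta|^2+|x|^2-|\eta|^2)^{1/2}.
\end{equation}
Since $|\eta|\le|x|$, the function $\Lambda$ is $1$-Lipschitz in $y$. Since $\Lambda^2$
is affine in $\eta$, we have $\Lambda\ge d(x,y)$. By \eqref{rosler}, the kernel of
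$e^{-r^2L}$ is
\[
h_{r^2}(x,y)=c\,r^{-\N}\int e^{-\Lambda^2/4r^2}d\mu_x(\eta).
\]
Second \cite{R1}, for a polynomial $P$ one has
$\int h_t(x,y)P(y)\,dw(y)=\sum_n\frac{(-t)^n}{n!}L^nP(x)$. Now $L$ annihilates affine
functions and $L|\cdot|^2=-2\N$. Therefore
\begin{equation}\label{moment}
\int(1+|x-y|^2)\,h_{r^2}(x,y)\,dw(y)=1+2\N r^2.
\end{equation}

Let $\vartheta\in C_c^\infty((0,\infty))$ and let $K_t$ be the kernel of
$\vartheta(t\sqrt L)$. By \eqref{kernel}, $K_t$ is symmetric and $K_t(x,\cdot)$ has
Dunkl transform $c_k^{-1}\vartheta(t|\xi|)E(-i\xi,x)$. Hence $K_t(x,\cdot)$ is a
Schwartz function of mean zero, which depends continuously on $x$ in the Schwartz
topology.

\begin{lem}\label{ker}
For every $M>0$,
\[
|K_t(x,y)|+t|\nabla_yK_t(x,y)|\ls\frac{(1+d(x,y)/t)^{-M}}{V(x,t)},\qquad
\int|x-y|\,|K_t(x,y)|\,dw(y)\ls t.
\]
\end{lem}

\begin{proof}
By dilation we may take $t=1$. Put $Q_M(x,y)=\int(1+\Lambda)^{-M}d\mu_x$. Formula
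\eqref{rosler} gives $|K_1|+|\nabla_yK_1|\ls Q_M$ for every $M$. Since
$(1+\Lambda)^{-M}\ls\int_1^\infty e^{-\Lambda^2/4r^2}r^{-M-1}dr$, we have
\[
Q_M(x,y)\ls\int_1^\infty h_{r^2}(x,y)\,r^{\N-M-1}dr.
\]
For $M_0=\N+3$, \eqref{moment} therefore gives
$\int(1+|x-y|^2)Q_{M_0}(x,y)\,dw(y)\ls1$. This proves the second estimate.
Also $Q_{M_0}(x,y)\simeq Q_{M_0}(x,y')$ for $|y-y'|\le1$, so averaging over $B(y,1)$
gives $Q_{M_0}(x,y)\ls V(y,1)^{-1}$. The first estimate follows from
$Q_{M_0+\N+M}\le(1+d)^{-\N-M}Q_{M_0}$.
\end{proof}

\subsection{Spaces of test functions}
Let $0<\beta,\gamma\le1$, $x\in\RN$ and $r>0$. Put $\rho_x(z)=r+|z-x|$ and
$P=(r/\rho_x)^\gamma V(x,\rho_x)^{-1}$. We denote by $\|u\|^{\beta,\gamma}_{x,r}$ the
least $C$ such that, for all $z,z'$,
\[
|u(z)|\le CP(z),\qquad
|u(z)-u(z')|\le C|z-z'|^\beta\Big(\frac{P(z)}{\rho_x(z)^\beta}
+\frac{P(z')}{\rho_x(z')^\beta}\Big).
\]
For $|z-z'|>\rho_x(z)/2$ the second condition follows from the first, up to a constant.
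So this is equivalent to the usual norm of test functions of type $(x,r,\beta,\gamma)$
in \cite{HMY,B1}. Up to constants, it increases with $\beta$ and $\gamma$. If $\gamma=1$
and $u$ is locally Lipschitz, then $|u|+\rho_x|\nabla u|\ls P$ implies
$\|u\|^{1,1}_{x,r}\ls1$.

Let $\G(\beta,\gamma)$ be the Banach space of functions with $\int u\,dw=0$ and
$\|u\|_{0,1}^{\beta,\gamma}<\infty$. For $0<\beta,\gamma<\epsilon\le1$, let
$X=\G^\epsilon(\beta,\gamma)$ be the closure of $\G(\epsilon,\epsilon)$ in
$\G(\beta,\gamma)$. Its dual $X'$ is the space of distributions. It contains $L^2(dw)$.

The next lemma reduces the two geometries to one.

\begin{lem}\label{split}
One can write $K_t(x,\cdot)=\sum_{\sigma\in G}u_\sigma$, where $\int u_\sigma\,dw=0$ and
$\|u_\sigma\|^{1,1}_{\sigma x,t}\ls1$.
\end{lem}

\begin{proof}
Put $\phi_\sigma(z)=(1+|z-\sigma x|/t)^{-\N-2}$ and
$v_\sigma=K_t(x,\cdot)\,\phi_\sigma/\sum_{\sigma'}\phi_{\sigma'}$. We have
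$t|\nabla\phi_\sigma|\ls\phi_\sigma$ and
$\sum_{\sigma'}\phi_{\sigma'}\simeq(1+d(x,\cdot)/t)^{-\N-2}$. So Lemma \ref{ker} gives
\[
|v_\sigma(z)|+t|\nabla v_\sigma(z)|\ls\frac{\phi_\sigma(z)}{V(x,t)}
\le\Big(\frac t{t+|z-\sigma x|}\Big)^2\frac1{V(\sigma x,t+|z-\sigma x|)}.
\]
Thus $\|v_\sigma\|^{1,1}_{\sigma x,t}\ls1$. It remains to correct the masses
$c_\sigma=\int v_\sigma\,dw$, whose sum is zero. Let $\ell_\sigma=t+|x-\sigma x|$.
By \eqref{annuli} and the moment bound in Lemma \ref{ker},
\[
\ell_\sigma|c_\sigma|\le\int(t+|z-\sigma x|)\,|v_\sigma(z)|\,dw(z)
+\int|z-x|\,|K_t(x,z)|\,dw(z)\ls t.
\]
Let $b_\sigma$ be the multiple of $(1-|\cdot-x|/\ell_\sigma)_+$ with integral $1$. Then
\[
|c_\sigma b_\sigma|+\ell_\sigma|\nabla(c_\sigma b_\sigma)|
\ls\frac t{\ell_\sigma V(x,\ell_\sigma)}.
\]
On the support of $b_\sigma$, both $t+|z-x|$ and $t+|z-\sigma x|$ are at most
$2\ell_\sigma$. Hence $c_\sigma b_\sigma$ has bounded norm at \emph{both} centres:
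$\|c_\sigma b_\sigma\|^{1,1}_{x,t}+\|c_\sigma b_\sigma\|^{1,1}_{\sigma x,t}\ls1$.
Take $u_\sigma=v_\sigma-c_\sigma b_\sigma$, and add the mean-zero function
$\sum_\sigma c_\sigma b_\sigma$ to the term indexed by the identity.
\end{proof}

Fix $\delta\in(0,1)$. All interactions between test functions will be measured by the
weight
\[
\omega^{\beta,\gamma}_{x,r}(y,t)=\Big(\frac t\rho\Big)^\beta\Big(\frac r\rho\Big)^\gamma
\frac1{V(x,\rho)},\qquad\rho=r+t+|x-y|.
\]
We omit the superscripts of $\omega$ and of the norms when they are $\beta,\gamma$.
For a sequence of functions, $\{g_j\}\prec C\omega_{x,r}$ means that
\[
|g_j(z)|+\delta^j\frac{|g_j(z)-g_j(z')|}{|z-z'|}\le C\omega_{x,r}(z,\delta^j)
\qquad(j\in\mathbb Z,\ 0<|z-z'|\le\delta^j).
\]

\begin{lem}\label{three}
Let $0<\beta,\gamma<1$.
\begin{enumerate}[\rm(a)]
\item $\|v\|_{x,r}\ls[\omega_{x,r}(y,t)V(y,t)]^{-1}\|v\|_{y,t}$.
\item If $u,v$ have mean zero and $\beta\vee\gamma<b\le1$, then
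$|\int uv\,dw|\ls\omega_{x,r}(y,t)\|u\|_{x,r}\|v\|^{b,b}_{y,t}$.
\item If $\{g_j\}\prec\omega_{x,r}$, then $\sum_jg_j$ converges absolutely at each point
and $\|\sum_jg_j\|_{x,r}\ls1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\rho_x=r+|z-x|$ and $\rho_y=t+|z-y|$.

(a) We have $\rho_x\le\rho+\rho_y\le2\rho\rho_y/t$. Considering separately
$\rho_y\ge\rho$ and $\rho_y<\rho$, we also get
\[
\frac{V(x,\rho_x)}{V(y,\rho_y)}\ls\frac{V(y,\rho+\rho_y)}{V(y,\rho_y)}
\ls\frac{V(x,\rho)}{V(y,t)}.
\]
So the ratio of the two size bounds is $\ls(\rho/r)^\gamma V(x,\rho)/V(y,t)$. The ratio
of the H\"older bounds has the further factor $(\rho_x/\rho_y)^\beta\ls(\rho/t)^\beta$.

(b) Let both norms be $1$. The sets $\Omega_x=\{\rho_x<\rho/2\}$ and
$\Omega_y=\{\rho_y<\rho/2\}$ are disjoint, since $\rho\le\rho_x+\rho_y$. Put
$U=(r/\rho)^\gamma/V(x,\rho)$ and $U'=(t/\rho)^b/V(x,\rho)$. Outside $\Omega_x$ we have
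$|u|\ls U$ and $|u(z)-u(z')|\ls U(|z-z'|/\rho)^\beta$. Outside $\Omega_y$ the same holds
for $v$, with $U'$ and $b$. By \eqref{annuli} and $b>\beta\vee\gamma$,
\begin{align*}
\int_{\Omega_y^c}|v|\,dw+\int\Big(\frac{|z-y|}\rho\Big)^\beta|v|\,dw
&\ls\Big(\frac t\rho\Big)^\beta,\\
\int_{\Omega_x^c}|u|\,dw+\int_{\Omega_x}\Big(\frac{|z-x|}\rho\Big)^b|u|\,dw
&\ls\Big(\frac r\rho\Big)^\gamma.
\end{align*}
Hence the integral of $uv$ outside $\Omega_x\cup\Omega_y$ is $O(U(t/\rho)^\beta)$.
If $\Omega_y$ is not empty, it contains $y$, and
\[
\int_{\Omega_y}uv\,dw=\int_{\Omega_y}(u-u(y))v\,dw-u(y)\int_{\Omega_y^c}v\,dw
=O\big(U(t/\rho)^\beta\big).
\]
In the same way $\int_{\Omega_x}uv\,dw=O(U'(r/\rho)^\gamma)$. Each of these bounds is
at most $\omega_{x,r}(y,t)$.

(c) We have
$\omega_{x,r}(z,t)\le P(z)\min\{(t/\rho_x)^\beta,(\rho_x/t)^\gamma\}$, so
$\sum_j|g_j|\ls P$. If $h=|z-z'|\le\rho_x(z)/2$, then, since $0<\beta<1$,
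\[
\sum_j|g_j(z)-g_j(z')|\ls P(z)\sum_j\Big(1\wedge\frac h{\delta^j}\Big)
\Big(\frac{\delta^j}{\rho_x}\Big)^\beta\ls P(z)\Big(\frac h{\rho_x}\Big)^\beta.\qedhere
\]
\end{proof}

\subsection{The two Littlewood--Paley decompositions}
Let $\psi\in C_c^\infty((0,\infty))$ satisfy $\sum_j\psi(\delta^j\lambda)=1$ for
$\lambda>0$. Choose $\varphi\in C_c^\infty((0,\infty))$ equal to $1$ on the support of
$\psi$. We write $\psi_j=\psi(\delta^j\sqrt L)$ and $\varphi_j=\varphi(\delta^j\sqrt L)$.

Let $\{S_j\}$ be an approximation of the identity with bounded support
\cite{HMY,B1}. This means that, with $t=\delta^j$, the kernel $S_j(x,y)$ is symmetric,
vanishes for $|x-y|\ge Ct$, has integral $1$ in each variable, and satisfies
\begin{gather*}
|S_j(x,y)|\ls\frac1{V(x,t)},\qquad|S_j(x,y)-S_j(x',y)|\ls\frac{|x-x'|}{tV(x,t)},\\
|S_j(x,y)-S_j(x',y)-S_j(x,y')+S_j(x',y')|\ls\frac{|x-x'|\,|y-y'|}{t^2V(x,t)}
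\end{gather*}
for $|x-x'|,|y-y'|\ls t$. Put $D_j=S_j-S_{j-1}$. For $0<|z-z'|\le\delta^j$, the functions
\begin{equation}\label{Dtest}
v=D_j(z,\cdot)\qquad\text{and}\qquad
v=\delta^j\,\frac{D_j(z,\cdot)-D_j(z',\cdot)}{|z-z'|}
\end{equation}
then have mean zero and satisfy $\|v\|^{1,1}_{z,\delta^j}\ls1$.

Let $0<\beta,\gamma<1$ and $u\in\G(\beta,\gamma)$. Applying Lemma \ref{three}(b) to the
functions \eqref{Dtest} and to the pieces in Lemma \ref{split}, we obtain
\begin{equation}\label{analysis}
\{D_ju\}\prec C\|u\|_{x,r}\,\omega_{x,r},\qquad
|\varphi_ju(y)|\ls\|u\|_{x,r}\sum_{\sigma\in G}\omega_{x,r}(\sigma y,\delta^j).
\end{equation}
Since $u$ is continuous and integrable, $S_ju\to u$ as $j\to\infty$ and $S_ju\to0$ as
$j\to-\infty$, pointwise. Thus $u=\sum_jD_ju$ pointwise.

From now on $\{A_j\}$ denotes either $\{D_j\}$ or $\{\psi_j\}$. In both cases
$y\mapsto A_j(y,\cdot)$ is continuous into $\G(1,1)\subset X$. So for $f\in X'$ the
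function $A_jf(y)=\langle f,A_j(y,\cdot)\rangle$ is defined and continuous.

\begin{lem}\label{pair}
Let $\beta\vee\gamma<a<1$, and let $\zeta_j$ be measurable functions with
$|\zeta_j|\le C\omega^{a,a}_{0,1}(\cdot,\delta^j)$. Then $g=\sum_jA_j\zeta_j$ belongs
to $X$, and
\[
|\langle f,g\rangle|\le\sum_j\int|A_jf|\,|\zeta_j|\,dw\qquad(f\in X').
\]
\end{lem}

\begin{proof}
Since $\big||y|-|z|\big|\le d(y,z)$, we have
$\omega_{0,1}(y,t)\le(1+d(y,z)/t)^{\N+2}\omega_{0,1}(z,t)$. Both kernels are symmetric
and satisfy the first estimate of Lemma \ref{ker}. Consequently, if
$|\zeta_j|\le\eta\,\omega_{0,1}(\cdot,\delta^j)$ for all $j$, then
$\{A_j\zeta_j\}\prec C\eta\,\omega_{0,1}$, and Lemma \ref{three}(c) gives
$\|\sum_jA_j\zeta_j\|_{0,1}\ls\eta$.

The ratio $\omega^{a,a}_{0,1}(y,\delta^j)/\omega_{0,1}(y,\delta^j)$ is at most $1$ and
tends to $0$ as $|j|+|y|\to\infty$. Hence $g$ is the limit, in the norm
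$\|\cdot\|_{0,1}$, of
\[
\sum_{|j|\le n}\int_{|y|\le n}\zeta_j(y)A_j(y,\cdot)\,dw(y).
\]
These are Bochner integrals in $X$, so $f$ may be applied under the integral sign.
\end{proof}

\section{Besov and Triebel--Lizorkin spaces in the Dunkl setting}

\subsection{Definitions}
For a sequence of functions, let $\|\{g_j\}\|_\star$ denote
\[
\Big(\sum_j\delta^{-jsq}\|g_j\|^q_{L^p(dw)}\Big)^{1/q}\qquad\text{or}\qquad
\Big\|\Big(\sum_j\delta^{-jsq}|g_j|^q\Big)^{1/q}\Big\|_{L^p(dw)},
\]
in the Besov and the Triebel--Lizorkin case respectively. The spaces
$\dot B^s_{p,q}(dw)$ and $\dot F^s_{p,q}(dw)$ consist of the $f\in X'$ with
$\|\{D_jf\}\|_\star<\infty$. The spaces $\dot B^{s,L}_{p,q}(dw)$ and
$\dot F^{s,L}_{p,q}(dw)$ are the completions of the sets of $f\in X'$ with
$\|\{\psi_jf\}\|_\star<\infty$. As in \cite[Section 3.2.1]{B1}, the spaces are realized
in $X'$ for a pair $(\beta,\gamma)$ which is \emph{admissible}, meaning that
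\[
-\beta<s<\gamma,\qquad p_*>\frac{\N}{\N+\beta+s}.
\]
Under the hypotheses of Theorem \ref{main}, all $\beta,\gamma$ close enough to $1$ are
admissible. Theorem \ref{main} is contained in the following statement, which also
covers all other choices of $X$.

\begin{thm}\label{precise}
Let $s,p,q$ be as in Theorem \ref{main} and let $0<\beta,\gamma<\epsilon\le1$.
\begin{enumerate}[\rm(i)]
\item $\|\{D_jf\}\|_\star\simeq\|\{\psi_jf\}\|_\star$ for every $f\in X'$. Denote by $Y$
the set of $f\in X'$ for which these quantities are finite.
\item If $(\beta,\gamma)$ is admissible, then $Y$ is complete.
\item $Y\cap L^2(dw)$ is dense in $Y$, and the completion of $Y$ does not depend on
$\epsilon,\beta,\gamma$.
\end{enumerate}
\end{thm}

\subsection{The grand maximal function}
For $f\in X'$ put
\[
f^*(x,r)=\max_{\sigma\in G}\,\sup\{|\langle f,u\rangle|:u\in X,\ \|u\|_{\sigma x,r}\le1\}.
\]
This is $G$-invariant in $x$. It is finite by Lemma \ref{three}(a). It is continuous
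in $x$, because the logarithms of the weights defining $\|\cdot\|_{x,r}$ are
$C/r$-Lipschitz in $x$. From \eqref{Dtest} and Lemma \ref{split} we get
\begin{equation}\label{easy}
F_j(y):=\sum_{\sigma\in G}|A_jf(\sigma y)|\ls f^*(y,\delta^j).
\end{equation}
Lemma \ref{three}(a) gives
\begin{equation}\label{move}
f^*(y,t)\ls\frac{f^*(x,r)}{\omega_{x,r}(y,t)V(y,t)},
\end{equation}
and in particular
\begin{equation}\label{slow}
f^*(y,t)\ls(1+d(x,y)/t)^{\N+2}f^*(x,r)\qquad\text{if }t\simeq r.
\end{equation}
We now reverse \eqref{easy}.

\begin{prop}\label{repro}
For $f\in X'$,
$\displaystyle f^*(x,r)\ls\sum_j\int\omega_{x,r}(y,\delta^j)F_j(y)\,dw(y)$.
\end{prop}

\begin{proof}
Call the right side $I$. It is $G$-invariant in $x$, so it suffices to bound the finite
number $J=\sup\{|\langle f,u\rangle|:u\in X,\ \|u\|_{x,r}\le1\}$. By density, we may
restrict this supremum to $u\in\G(\epsilon,\epsilon)$. Take such a $u$, and fix
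$a\in(\beta\vee\gamma,\epsilon)$. By \eqref{analysis} with exponents $(a,a)$, both
$D_ju$ and $\varphi_ju$ are $O(\omega^{a,a}_{0,1}(\cdot,\delta^j))$, with a constant
depending on $u$. This justifies the uses of Lemma \ref{pair} below.

\smallskip
\textbf{Case 1: $A_j=\psi_j$.} By Plancherel's theorem, $u=\sum_j\psi_j(\varphi_ju)$ in
$L^2(dw)$. Lemma \ref{pair} and \eqref{analysis} give
$|\langle f,u\rangle|\le\sum_j\int|\psi_jf|\,|\varphi_ju|\,dw\ls I$.

\smallskip
\textbf{Case 2: $A_j=D_j$.} Let $U_l=\sum_{|j-l|\le n}D_j$, with $n$ to be chosen. Write
\[
u=\sum_lD_lu=\sum_lD_l(U_lu)+u',\qquad u'=\sum_lD_l(u-U_lu).
\]
We claim that $\|u'\|_{x,r}\le1/2$ for a fixed large $n$, independent of $x,r,u$.

Fix $\beta\vee\gamma<b<b'<1$. Let $v$ have mean zero and
$\|v\|^{1,1}_{z,\delta^l}\ls1$. By \eqref{analysis},
$\{D_jv\}\prec C\omega^{b',b'}_{z,\delta^l}$, and by the definition of $\omega$,
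\[
\omega^{b',b'}_{z,\delta^l}(\cdot,\delta^j)
\le\delta^{|j-l|(b'-b)}\omega^{b,b}_{z,\delta^l}(\cdot,\delta^j).
\]
Since $v-U_lv=\sum_{|j-l|>n}D_jv$, Lemma \ref{three}(c) gives
$\|v-U_lv\|^{b,b}_{z,\delta^l}\ls\delta^{n(b'-b)}$. The function $v-U_lv$ has mean zero
and $U_l$ is symmetric. So Lemma \ref{three}(b) yields
\[
\Big|\int v\,(u-U_lu)\,dw\Big|=\Big|\int u\,(v-U_lv)\,dw\Big|
\ls\delta^{n(b'-b)}\omega_{x,r}(z,\delta^l).
\]
For the two functions $v$ in \eqref{Dtest} with $j=l$, this says that
$\{D_l(u-U_lu)\}\prec C\delta^{n(b'-b)}\omega_{x,r}$. The claim follows from
Lemma \ref{three}(c).

With $n$ now fixed, \eqref{analysis} gives $|U_lu|\ls\omega_{x,r}(\cdot,\delta^l)$.
By Lemma \ref{pair}, $\sum_lD_l(U_lu)$ belongs to $X$, and hence so does $u'$. Moreover,
\[
|\langle f,u\rangle|\le\sum_l\int|D_lf|\,|U_lu|\,dw+|\langle f,u'\rangle|\le CI+J/2.
\]
Taking the supremum over $u$ gives $J\le2CI$.
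\end{proof}

\begin{prop}\label{control}
Let $0<\theta\le1$ and suppose that $\lambda:=\N(1/\theta-1)<\beta+\gamma$. Then
\[
f^*(x,\delta^l)^\theta\ls\sum_{j\ge l}\delta^{(j-l)(\beta-\lambda)\theta}\M(F_j^\theta)(x)
+\sum_{j<l}\delta^{(l-j)\gamma\theta}\M(F_j^\theta)(x).
\]
\end{prop}

\begin{proof}
Put $r=\delta^l$, $t=\delta^j$ and $\omega=\omega_{x,r}(y,t)$. We estimate
$F_j^{1-\theta}$ by \eqref{easy} and \eqref{move}, and then use
$V(x,\rho)\ls(\rho/t)^\N V(y,t)$. This gives
\begin{align*}
\omega F_j(y)&\ls f^*(x,r)^{1-\theta}\,\omega^\theta\,V(y,t)^{\theta-1}F_j(y)^\theta\\
&\ls f^*(x,r)^{1-\theta}\Big(\frac t\rho\Big)^{(\beta-\lambda)\theta}
\Big(\frac r\rho\Big)^{\gamma\theta}\frac{F_j(y)^\theta}{V(x,\rho)}.
\end{align*}
Insert this in Proposition \ref{repro}, and integrate in $y$ by \eqref{annuli} with
$\ell=r+t$ and $a=(\beta+\gamma-\lambda)\theta$. Finally divide by the finite number
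$f^*(x,r)^{1-\theta}$; if $f^*(x,r)=0$ there is nothing to prove.
\end{proof}

\subsection{Proof of Theorem \ref{precise}}
(i) Suppose first that $(\beta,\gamma)$ is admissible, and choose $\theta$ with
$\N/(\N+\beta+s)<\theta<1\wedge p_*$. Then $\lambda<\beta+s<\beta+\gamma$. With
$c=\theta\min\{\beta+s-\lambda,\gamma-s\}>0$, Proposition \ref{control} gives
\[
\big(\delta^{-ls}f^*(\cdot,\delta^l)\big)^\theta
\ls\sum_j\delta^{c|j-l|}\,\M\big((\delta^{-js}F_j)^\theta\big).
\]
Convolution with $\{\delta^{c|j|}\}$ is bounded on $\ell^{q/\theta}$ for every $q>0$.
In the Besov case, use Minkowski's inequality and the boundedness of $\M$ on
$L^{p/\theta}$. In the Triebel--Lizorkin case, use the Fefferman--Stein inequality on
$L^{p/\theta}(\ell^{q/\theta})$. Since $dw$ is $G$-invariant, we obtain, together with
\eqref{easy},
\begin{equation}\label{equiv}
\|\{D_jf\}\|_\star\simeq\|\{f^*(\cdot,\delta^j)\}\|_\star\simeq\|\{\psi_jf\}\|_\star.
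\end{equation}
For a general pair, choose an admissible pair with $\beta\le\beta'<1$ and
$\gamma\le\gamma'<1$. The space $X_1=\G^1(\beta',\gamma')$ embeds continuously in $X$,
and restricting $f$ to $X_1$ does not change $A_jf$. So (i) follows from \eqref{equiv}
for $X_1$.

(ii) By \eqref{slow}, $\|f\|_{X'}\le f^*(0,1)\ls f^*(x,1)$ for $|x|\le1$. Hence
$\|f\|_{X'}\ls\|\{A_jf\}\|_\star$ by \eqref{equiv}. A Cauchy sequence $f_n$ in $Y$
therefore converges in $X'$ to some $f$, and $A_jf_n\to A_jf$ pointwise. By Fatou's
lemma, $f\in Y$ and $f_n\to f$ in $Y$.

(iii) Let $(\beta,\gamma)$ be admissible and $f\in Y$. Put
$f_n=\sum_{|j|\le n}\varphi_j(1_{B(0,n)}\psi_jf)\in L^2(dw)$. We have
\[
\psi_l(x,\cdot)=\sum_{|j-l|\le C}\int(\psi_l\varphi_j)(x,y)\,\psi_j(y,\cdot)\,dw(y).
\]
The integrals converge in $X$, since $\|\psi_j(y,\cdot)\|_{0,1}$ grows polynomially in
$y$ by Lemmas \ref{split} and \ref{three}(a). Thus
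\[
|\psi_l(f-f_n)(x)|\le\sum_{|j-l|\le C}\int_{\{y:\,|j|\vee|y|>n\}}
|(\psi_l\varphi_j)(x,y)|\,|\psi_jf(y)|\,dw(y).
\]
By Lemma \ref{ker}, \eqref{easy} and \eqref{slow}, the right side is
$O(f^*(x,\delta^l))$ and tends to $0$ as $n\to\infty$. By \eqref{equiv} and dominated
convergence, $f_n\to f$ in $Y$.

For a general pair, restriction maps $Y$ isometrically into the complete space $Y_1$
built on $X_1$. This map is injective by Proposition \ref{repro}, and its range contains
the dense set $Y_1\cap L^2(dw)$. So $Y\cap L^2(dw)$ is dense in $Y$, and $Y_1$ is the
completion of $Y$. The same $X_1$ serves for any two given choices of
$\epsilon,\beta,\gamma$. \qed

\begin{rem}
By \eqref{slow}, the middle term of \eqref{equiv} changes only by constants when
$\delta$ is changed. So the spaces do not depend on $\delta$, $\psi$ or $\{S_j\}$.
\end{rem}

\section{The multiplier theorem}

In this section we quote three more results.
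\begin{enumerate}[(A)]
\item If the Euclidean Fourier transform of a Schwartz function $g$ is supported in
$B(0,r)$, then so is $\F^{-1}g$. This is the Paley--Wiener theorem \cite{J}.
\item If $g\in L^2(dw)$ is supported in $B(0,r)$, then $\tau_{-y}g(x)=0$ for
$d(x,y)>r$; see \cite{DH1}.
\item Let $1<P,Q<\infty$. On a space of homogeneous type, an operator which is bounded
on $L^Q(\ell^Q)$, and whose operator-valued kernel satisfies H\"ormander's integral
condition in both variables, is bounded on $L^P(\ell^Q)$. Its norm is controlled by the
constants in these hypotheses; see \cite{GLY}.
\end{enumerate}

Let $\kappa=\infty$, or let $\kappa=2$ and assume \eqref{L1}. Normalize $m$ by
$\sup_t\|\chi\,m(t\cdot)\|_{W^\kappa_\alpha}=1$. Throughout, $t=\delta^j$. We call a family
of kernels $H_j$ \emph{$\mu$-localized} if, uniformly in $j$,
\[
\sup_y\int|H_j(x,y)|\Big(1+\frac{d(x,y)}t\Big)^\mu dw(x)
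+\sup_x\int|H_j(x,y)|\Big(1+\frac{d(x,y)}t\Big)^\mu dw(y)\ls1.
\]
By the triangle inequality for $d$, this property is preserved under composition.
The following lemma uses the finite propagation method of \cite{CGT}; compare
\cite{DH1,B1}.

\begin{lem}\label{loc}
If $0<\mu<\alpha-\N/2$, the kernels $K_j$ of $T_m\varphi_j^2$ are $\mu$-localized.
\end{lem}

\begin{proof}
By \eqref{kernel}, exchanging $x$ and $y$ replaces $m$ by $m(-\cdot)$. So we only
consider the integral in $x$. After a dilation, the kernel is $T_{\tilde m}v$, where
$\tilde m(\xi)=m(\xi/t)\varphi(|\xi|)$ and $v=\varphi(\sqrt L)(\cdot,y)$, and the weight
is $(1+d)^\mu$.

The Euclidean Besov space $B^\alpha_{\kappa,\infty}$ contains $W^\kappa_\alpha$ and is
stable under fixed dilations and smooth cutoffs. Hence $\tilde m$ is bounded in it.
Its Euclidean Littlewood--Paley decomposition $\tilde m=\sum_{n\ge0}\tilde m_n$ thus
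satisfies $\|\tilde m_n\|_{L^\kappa(dx)}\ls2^{-n\alpha}$, and it converges uniformly since
$\alpha>N/2$. By (A) and (B), $\F^{-1}\tilde m_n$ is supported in $B(0,2^{n+1})$ and the
kernel of $T_{\tilde m_n}$ vanishes for $d>2^{n+1}$.

For $l\ge0$, let $v_l$ be the restriction of $v$ to $\{2^l\le1+d(\cdot,y)<2^{l+1}\}$.
Then $T_{\tilde m_n}v_l$ is supported where $1+d(\cdot,y)\le2^{n+l+2}$. It therefore
suffices to show that, for every $M$,
\[
\|T_{\tilde m_n}v_l\|_{L^1(dw)}\ls2^{n(\N/2-\alpha)}2^{-lM}.
\]
By Lemma \ref{ker}, $\|v_l\|_{L^1(dw)}+V(y,1)^{1/2}\|v_l\|_{L^2(dw)}\ls2^{-lM}$ for every
$M$. If $\kappa=\infty$, the Cauchy--Schwarz inequality and Plancherel's theorem bound
the left side by $C(2^{(n+l)\N}V(y,1))^{1/2}2^{-n\alpha}\|v_l\|_{L^2(dw)}$, as required.
If $\kappa=2$, then \eqref{L1} gives
\[
\|T_{\tilde m_n}\|_{L^1\to L^1}\ls\|\F^{-1}\tilde m_n\|_{L^1(dw)}
\ls2^{n\N/2}\|\tilde m_n\|_{L^2(dw)}\ls2^{n(\N/2-\alpha)}.
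\]
For the last step, note that $dw\ls dx$ on a fixed large ball, while outside that ball
$|\tilde m_n(\xi)|\ls(2^n|\xi|)^{-M}$ because $\tilde m$ has fixed compact support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Fix an admissible pair $(\beta,\gamma)$. By Theorem \ref{precise}, it suffices to
estimate $T_mf$ for $f\in Y\cap L^2(dw)$. The hypothesis on $\alpha$ allows us to choose
$0<\theta<1\wedge p_*$ and $\mu$ with $\N(1/\theta-1)<\mu<\alpha-\N/2$.

Let $\Phi_j(x,y)=V(x,t)^{-1}(1+d(x,y)/t)^{-M}$, with $M>2\N+\mu$, and let $H_j$ be the
composition of the kernels $\Phi_j$, $|K_j|$, $\Phi_j$. The family $H_j$ is
$\mu$-localized. Like $\Phi_j$, the kernel $H_j$ is $G$-invariant in each variable, and it
changes by a factor at most $e^{Ch/t}$ when a variable moves a distance $h$. Put
$g_j=f^*(\cdot,t)$. Since $\psi_jT_mf=\varphi_j(T_m\varphi_j^2)\varphi_j\psi_jf$,
Lemma \ref{ker} and \eqref{easy} give $|\psi_jT_mf|\ls H_jg_j$.

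Define $\Gamma_j(x,y)=H_j(x,y)^\theta V(y,t)^{\theta-1}$. Fix $x$. By \eqref{slow}, the
function $\phi(y)=H_j(x,y)g_j(y)V(y,t)$ is comparable to a constant on each ball of
radius $t$. Hence
$\sup\phi^\theta\ls\int\phi^\theta V(\cdot,t)^{-1}dw=\Gamma_j(g_j^\theta)(x)$. Also
$H_jg_j(x)\le(\sup\phi)^{1-\theta}\,\Gamma_j(g_j^\theta)(x)$. Therefore
\begin{equation}\label{positive}
|\psi_jT_mf|^\theta\ls\Gamma_j(g_j^\theta).
\end{equation}

Choose $\eta>0$ so that $a=(\mu\theta-\eta)/(1-\theta)>\N$. Then
\[
\Gamma_j\,(1+d/t)^\eta=\big[H_j\,(1+d/t)^\mu\big]^\theta\,
\big[V(y,t)^{-1}(1+d/t)^{-a}\big]^{1-\theta}.
\]
The last bracket has bounded integral in $x$ by \eqref{annuli}. It has bounded integral
in $y$ because $dw(y)/V(y,t)\le t^{-N}dy$. By H\"older's inequality, the family $\Gamma_j$
is $\eta$-localized. Schur's test shows that the $\Gamma_j$ are uniformly bounded on every
$L^P(dw)$, $P\ge1$. With \eqref{positive} and \eqref{equiv}, this proves the Besov case.

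For the Triebel--Lizorkin case, regard $G$-invariant functions as functions on the
space of homogeneous type $(\RN/G,d,dw)$. The diagonal operator $\{\Gamma_j\}_{|j|\le n}$
is bounded on $L^{q/\theta}(\ell^{q/\theta})$, uniformly in $n$. We check H\"ormander's
condition as in \cite{Z}. With $h=d(y,y')$,
\[
\sum_j\int_{d(x,y)\ge2h}|\Gamma_j(x,y)-\Gamma_j(x,y')|\,dw(x)
\ls\sum_{\delta^j\ge h}\frac h{\delta^j}
+\sum_{\delta^j<h}\Big(\frac{\delta^j}h\Big)^\eta\ls1.
\]
For $\delta^j\ge h$ we used
$|\Gamma_j(x,y)-\Gamma_j(x,y')|\ls(h/\delta^j)\Gamma_j(x,y)$, and for $\delta^j<h$ we used
localization. The same estimate holds in the other variable. By (C), and letting
$n\to\infty$, the operator $\{\Gamma_j\}$ is bounded on $L^{p/\theta}(\ell^{q/\theta})$.
Now \eqref{positive} and \eqref{equiv} give
$\|\{\psi_jT_mf\}\|_\star\ls\|\{g_j\}\|_\star\simeq\|\{\psi_jf\}\|_\star$.
\end{proof}

\begin{rem}\label{last}
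The hypothesis on $m$ enters only through Lemma \ref{loc}. The preprint
\cite[Proposition 4.3]{CLWW} (see also \cite{DH4}) shows that the kernel $K$ of a symbol
$g$ supported in a fixed annulus satisfies
$\|(1+d(\cdot,y))^\alpha K(\cdot,y)\|_{L^2(dw)}\ls V(y,1)^{-1/2}\|g\|_{W^2_\alpha}$.
By the Cauchy--Schwarz inequality, this implies Lemma \ref{loc} for $\kappa=2$. Granting
that result, which is not used above, \eqref{L1} can be dropped from Theorem \ref{mult}.
\end{rem}

\end{document}
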